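\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\title{Hook length property of $d$-complete posets with values in a poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\GF{\operatorname{GF}}
\newcommand\val{\operatorname{val}}
\newcommand\zero{\widehat{0}}

\begin{document}

\begin{abstract}
The hook length formula for a $d$-complete poset $P$ counts order-reversing maps from $P$ to the chain $\NN$. We replace $\NN$ by an arbitrary weighted poset $L$, and $1/(1-q)$ by the weight generating function of $L$, and we determine exactly when the formula remains true. It holds for all $d$-complete posets if and only if $L$ is a modular lattice, weighted by a positive valuation, in which all elements have the same number of upper covers of each weight. For these lattices we prove the multivariate formula as well. One special case expresses the zeta function of $P$-indexed systems of subgroups of $\ZZ^n$ as a product of Riemann zeta functions over the hooks of $P$.
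\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Frame, Robinson and Thrall \cite{FRT} counted standard Young tableaux by a product over hook lengths, and Stanley refined their result to a product formula for reverse plane partitions. Shifted shapes and rooted trees satisfy similar identities. All three families belong to the class of $d$-complete posets, which Proctor \cite{Proctor1999,Proctor1999a} defined and classified. Each element $x$ of such a poset has a hook length $h(x)$, and the three identities are cases of one theorem.

\begin{thm}[Hook length formula for $d$-complete posets]\label{thm:old}
If $P$ is $d$-complete, then
\[
\sum_{\sigma}q^{|\sigma|}=\prod_{x\in P}\frac1{1-q^{h(x)}},
\]
where $\sigma$ runs over the order-reversing maps $P\to\NN$ and $|\sigma|=\sum_x\sigma(x)$.
\end{thm}

Theorem~\ref{thm:old} and its multivariate, or colored, form are due to Peterson and Proctor \cite{Proctor2014}; see also Nakada \cite{Nakada}. Kim and Yoo \cite{KimYoo} gave a complete proof of Theorem~\ref{thm:old} by evaluating $q$-integrals. The theorem has been extended by changing the poset $P$, to leaf posets by Ishikawa and Tagawa \cite{IT} and to skew $d$-complete posets by Naruse and Okada \cite{NO}. Okada \cite{Okada} proposed a $(q,t)$-deformation of the summand. In all of these the maps take values in $\NN$.

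In this paper we change the poset of values, and we find every choice for which the theorem survives. A \emph{weighted poset} is a nonempty poset $L$ with a function $\rho:L\to\RR_{\ge0}$ such that $\{a:\rho(a)\le N\}$ is finite for every $N$. No relation between $\rho$ and the order is assumed. For a finite poset $P$ put
\[
F_L(q)=\sum_{a\in L}q^{\rho(a)},\qquad \GF_q(P;L)=\sum_{\sigma}q^{|\sigma|},
\]
where $\sigma$ runs over the order-reversing maps $P\to L$ and $|\sigma|=\sum_{x}\rho(\sigma(x))$.

\begin{defn}\label{def:regular}
A weighted poset $L$ is a \emph{regular modular lattice} if the following hold.
\begin{enumerate}
\item[(R1)] $L$ is a lattice with a minimum $\zero$ of weight $0$, the function $\rho$ is strictly increasing, and $\rho(a\vee b)+\rho(a\wedge b)=\rho(a)+\rho(b)$ for all $a,b$.
\item[(R2)] For each $w>0$, the number of elements $b$ that cover $a$ and satisfy $\rho(b)-\rho(a)=w$ does not depend on $a$.
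\end{enumerate}
\end{defn}

Condition (R1) implies the modular law. If $\rho$ is the rank function of a graded poset, the definition says that $L$ is a modular lattice in which all elements have the same number of upper covers. Our main result is the following. The colored notation in (b) is recalled in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:main}
For a weighted poset $L$ the following are equivalent.
\begin{enumerate}
\item[(a)] For every $d$-complete poset $P$,
\[
\GF_q(P;L)=\prod_{x\in P}F_L(q^{h(x)}).
\]
\item[(b)] For every $d$-complete poset $P$,
\[
\GF_z(P;L)=\prod_{x\in P}F_L(z[H(x)]).
\]
\item[(c)] $L$ is a regular modular lattice.
\end{enumerate}
\end{thm}

For $L=\NN$, statement (a) is Theorem~\ref{thm:old} and (b) is the colored formula of Peterson and Proctor. For another example, order the subgroups of finite index in $\ZZ^n$ by reverse inclusion, and let $\rho$ be the logarithm of the index. Condition (R1) is the second isomorphism theorem, and (R2) holds because each of these subgroups is isomorphic to $\ZZ^n$. It is classical that $F_L(e^{-s})=\zeta(s)\zeta(s-1)\cdots\zeta(s-n+1)$, so we obtain an identity of Dirichlet series.

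\begin{cor}\label{cor:zeta}
Let $P$ be $d$-complete and $n\ge1$. Then
\[
\sum_{(\Lambda_x)}\ \prod_{x\in P}[\ZZ^n:\Lambda_x]^{-s}=\prod_{x\in P}\prod_{i=0}^{n-1}\zeta(h(x)s-i),
\]
where the sum is over all families of finite index subgroups of $\ZZ^n$ with $\Lambda_x\subseteq\Lambda_y$ for $x\le y$.
\end{cor}

The closest earlier results known to us concern special $P$ or special $L$. For a chain $P$, formula (a) holds whenever $L$ is graded and isomorphic to each of its principal filters; such posets were introduced by Stanley \cite{StanleyUpho}, see also \cite{Hopkins}. For subsheaves of a vector bundle on a curve, motivic product formulas were found by Monavari and Ricolfi \cite{MR} for chains in any rank, and by Graffeo, Lella, Monavari, Ricolfi and Sammartano \cite{GLMRS} for shapes in rank one. A similar hook product counts interacting pairs of reverse plane partitions \cite{GJK}.

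The proof has two parts. For (c)$\Rightarrow$(b) we show that the weights in every interval of $L$ are distributed symmetrically, and then we delete the elements of $P$ one at a time. This induction is modeled on the toggle proofs of Pak \cite{Pak} for shapes and of Nguyen, Vulakh and Woodruff \cite{NVW} for $d$-complete posets. The symmetry of intervals takes the place of the toggle.

The implication (a)$\Rightarrow$(c) is harder, because the lattice operations have to be recovered from series in one variable. We cut posets along the diagonal, as Kim and Yoo do, and read the hook length formula as the value of an inner product. Certain sums of squares then vanish, which gives identities valid in each single interval of $L$. From these we construct joins and meets. Neither part uses Proctor's classification or a computer.

The paper is arranged as follows. Section~\ref{sec:prelim} contains the notation and the facts that we quote. In Section~\ref{sec:regular} we study regular modular lattices, and in Section~\ref{sec:forward} we prove the hook length formula for them. In Section~\ref{sec:local} we derive the local identities from (a). In Section~\ref{sec:lattice} we use them to finish the proof of Theorem~\ref{thm:main}.

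\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions and notation}

We write $(x;p)_n=(1-x)(1-xp)\cdots(1-xp^{n-1})$. Polynomials and series have real coefficients and may have real exponents. A series in $q$ has finitely many terms of exponent at most $N$, for each $N$. These series form a field. The least exponent in $G$ is denoted by $\val G$, and $\val 0=\infty$. We often use the following observation: in a convergent sum whose nonzero summands have positive lowest coefficients, the lowest terms cannot cancel. In particular, a sum of squares vanishes only if each square does.

Let $L$ be a weighted poset. For $a\le b$ put $\rho(a,b)=\rho(b)-\rho(a)$. A \emph{cover of $a$} is an element $b$ covering $a$, and its \emph{weight as a cover} is $\rho(a,b)$. Let $L_a=\{b:b\ge a\}$. If $\rho$ is increasing, we regard $L_a$ as a weighted poset with weights $\rho(a,b)$. The M\"obius function is denoted by $\mu$. In a product of weighted posets the weights are added, so that
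\begin{equation}\label{eq:product}
\GF_q(P;L\times L')=\GF_q(P;L)\GF_q(P;L').
\end{equation}

For a multichain $C=(c_1\ge\dots\ge c_k)$ in $L$ let $|C|=\sum_i\rho(c_i)$. We write $D\prec C$ if $D=(d_1,\dots,d_{k-1})$ and $c_1\ge d_1\ge c_2\ge\dots\ge d_{k-1}\ge c_k$. Define $S_\emptyset=1$ and
\[
S_C(x_1,\dots,x_k)=\sum_{D\prec C}x_k^{|C|-|D|}S_D(x_1,\dots,x_{k-1}).
\]
We use this only when $\rho$ is increasing. Then $S_C$ is a homogeneous polynomial of degree $|C|$, and for $L=\NN$ it is a Schur polynomial. For example,
\begin{equation}\label{eq:S2}
S_{(v,u)}(x_1,x_2)=\sum_{u\le a\le v}x_1^{\rho(a)}x_2^{\rho(u)+\rho(v)-\rho(a)}.
\end{equation}

\begin{lem}\label{lem:squares}
Let $f_1,\dots,f_m$ be polynomials in $x=(x_1,\dots,x_k)$. If $\sum_jf_j(x)f_j(y)$ is symmetric in $x$, then each $f_j$ is symmetric.
\end{lem}
\begin{proof}
The sum is also symmetric in $y$. Hence $\sum_j(f_j(x)-f_j(\pi x))^2=0$ for every permutation $\pi$.
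\end{proof}

\begin{lem}\label{lem:unique}
Suppose that $\rho(a,b)\ge\varepsilon>0$ whenever $a<b$. Let $D_a$ and $\gamma_{ab}$ be series without negative exponents such that $D_a=\sum_{b>a}\gamma_{ab}\,q^{\rho(a,b)}D_b$ for all $a\in L$. Then all $D_a$ are zero.
\end{lem}
\begin{proof}
If $\val D_a\ge N$ for all $a$, then $\val D_a\ge N+\varepsilon$ for all $a$.
\end{proof}

\subsection{$d$-complete posets}

For $k\ge3$, the poset $d_k(1)$ consists of two incomparable elements, the \emph{sides}, with a chain of $k-2$ elements above them and a chain of $k-2$ elements below them. A \emph{$d_k$-interval} is an interval isomorphic to $d_k(1)$. A \emph{$d_k^-$-set} is a convex set isomorphic to $d_k(1)$ without its top. A finite poset is \emph{$d$-complete} if three conditions hold for all $k$. Each $d_k^-$-set extends to a $d_k$-interval by an element covering its maximal elements; the top of a $d_k$-interval covers nothing outside the interval; and no two $d_k^-$-sets differ only in their minimal elements.

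The \emph{top forest} of a $d$-complete poset $P$ is the part of the Hasse diagram formed by those $x$ for which every $y\ge x$ has at most one upper cover. Let $I$ be its vertex set, and write $i\sim j$ for adjacency. Proctor's \emph{coloring} is a canonical extension $\kappa:P\to I$ of the identity map of $I$. We take variables $z_i$ for $i\in I$ and put
\[
\GF_z(P;L)=\sum_\sigma\prod_{x\in P}z_{\kappa(x)}^{\rho(\sigma(x))},
\]
summed over the order-reversing maps $\sigma:P\to L$. If $x$ is the top of a $d_k$-interval with bottom $v$ and sides $y,y'$, its \emph{hook monomial} is $z[H(x)]=z[H(y)]z[H(y')]/z[H(v)]$. Otherwise $z[H(x)]=\prod_{y\le x}z_{\kappa(y)}$. The hook length $h(x)$ is the degree of $z[H(x)]$.

Let $s_i$ be the substitution that sends $z_i$ to $z_i^{-1}$, sends $z_j$ to $z_iz_j$ for $j\sim i$, and fixes the other variables. The following facts are due to Proctor \cite{Proctor1999a,Proctor2014} and Stembridge \cite{Stembridge}. They are collected in \cite[Section 2]{NO}.

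\begin{thm}\label{thm:color}
Let $P$ be a connected $d$-complete poset whose maximum has color $i_0$. List its elements as $p_1,\dots,p_N$ so that $p_j<p_k$ implies $j<k$.
\begin{enumerate}
\item If $x$ covers $y$, then $\kappa(x)\sim\kappa(y)$. Elements with equal or adjacent colors are comparable.
\item If $\kappa(x)=i$, then
\[
\delta_{i,i_0}+\#\{y>x:\kappa(y)\sim i\}-2\,\#\{y>x:\kappa(y)=i\}=1.
\]
\item $z[H(p_k)]=s_{\kappa(p_1)}\cdots s_{\kappa(p_{k-1})}\,z_{\kappa(p_k)}$.
\end{enumerate}
\end{thm}

In view of (1), part (2) is the statement that $s_{\kappa(p_1)}\cdots s_{\kappa(p_N)}$ is $\lambda$-minuscule for the fundamental weight $\lambda$ of $i_0$.

For the converse we need three kinds of $d$-complete posets.

\emph{Adding a maximum.} Let $P^+$ be $P$ with a new maximum. If $P$ is $d$-complete, connected or not, then so is $P^+$, being an iterated slant sum \cite{Proctor1999}. The new element has hook length $|P|+1$, and the other hook lengths do not change.

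\emph{Shapes.} Let $\alpha=(\alpha_1>\dots>\alpha_k\ge0)$ and $\beta=(\beta_1>\dots>\beta_k\ge0)$ be integer sequences. We denote by $(\alpha|\beta)$ the Young diagram with these Frobenius coordinates, ordered so that the cell $(1,1)$ is the maximum. Given a series $F$, put
\[
A_\alpha=\prod_{i=1}^k\prod_{j=1}^{\alpha_i}F(q^j)\Big/\prod_{i<j}F(q^{\alpha_i-\alpha_j}).
\]
The usual description of the hook lengths gives
\begin{equation}\label{eq:shapehooks}
\prod_{x\in(\alpha|\beta)}F(q^{h(x)})=A_\alpha A_\beta\prod_{i,j=1}^kF(q^{\alpha_i+\beta_j+1}).
\end{equation}

\emph{Birds.} Let $k=2$ and $m\ge0$. The bird $B_m(\alpha|\beta)$ is the shape $(\alpha|\beta)$ with a chain of $m$ elements attached above the cell $(1,1)$ and another attached below the cell $(2,2)$. Let $|\alpha|=\alpha_1+\alpha_2$ and $N=|\alpha|+|\beta|+2$. The hook lengths listed in \cite[Section 6.3]{KimYoo} give
\begin{equation}\label{eq:birdhooks}
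\prod_{x\in B_m(\alpha|\beta)}F(q^{h(x)})=A_\alpha A_\beta\prod_{i,j=1}^2F(q^{\alpha_i+\beta_j+m+1})\prod_{j=1}^mF(q^j)F(q^{N+m+j-1}).
\end{equation}

\section{Some properties of regular modular lattices}\label{sec:regular}

In this section $L$ is a regular modular lattice. We compute $F_L$ and prove that the intervals of $L$ are symmetric.

We use the following classical facts; see \cite[Chapter IV]{Birkhoff}. A finite modular lattice whose maximum is a join of atoms is a product of subspace lattices of projective spaces. Two distinct atoms lie in the same factor if and only if their join lies above a third atom. In a factor of rank $n\ge2$ all lines have the same number $p+1\ge3$ of points, and $p$ is called the \emph{order}. For $n=1$ we put $p=1$. A factor has $1+p+\dots+p^{n-1}$ atoms, its intervals of rank at least $2$ have order $p$, and it satisfies $\sum_b\mu(\zero,b)x^{\operatorname{rank}b}=(x;p)_n$.

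Fix $N>0$. Call a cover \emph{short} if its weight is at most $N$, and let $a^+$ be the join of $a$ and its short covers. The facts above apply to $[a,a^+]$. By (R1), all atoms of one factor have the same weight $w$ as covers of $a$. Each factor contains a short cover, so the atoms of $[a,a^+]$ are exactly the short covers of $a$. Increasing $N$ only adds factors. The \emph{type} of $a$ is the multiset of the triples $(n,p,w)$ of all factors that appear as $N\to\infty$.

\begin{lem}\label{lem:type}
All elements of $L$ have the same type.
\end{lem}
\begin{proof}
It suffices to compare $a$ with a cover $b$. Take any $N$ for which $b$ is short, and let $(n,p,w)$ belong to the factor containing $b$. The interval $[b,a^+]$ has the same factors as $[a,a^+]$, except that $n$ drops to $n-1$. Call a short cover of an element of $[a,a^+]$ \emph{new} if it is not below $a^+$. By (R2), $b$ has exactly $p^{n-1}$ new covers, all of weight $w$. The factors of $[b,a^+]$ are subspaces of distinct factors of $[b,b^+]$.

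Suppose that $n=1$, so there is one new cover. A projective space has at least two points outside any nonempty proper subspace. Hence the new cover forms a factor by itself, and the type is unchanged.

Suppose that $n\ge2$. Choose a line $[a,e]$ through $b$ in its factor, with points $b=b_0,b_1,\dots,b_p$. By (R2), $e$ has $(p+1)p^{n-2}$ new covers. If $x$ is a new cover of $b_i$, then $x\vee e$ is a new cover of $e$. Let $T_i$ be the set of covers of $e$ obtained in this way from $b_i$.

The sets $T_i$ are disjoint. Indeed, suppose that $x\vee e=x'\vee e$, where $x$ and $x'$ are new covers of $b_i$ and $b_j$ with $i\ne j$. Since $x\wedge a^+=b_i$ and $x'\wedge a^+=b_j$, we have $x\ne x'$. By modularity $x\wedge x'$ is a cover of $a$ of weight $w$. It therefore lies below $a^+$, and hence below $b_i\wedge b_j=a$, which is absurd.

The new covers $x$ of $b_i$ with a given join $g=x\vee e$ are points other than $e$ of the line $[b_i,g]$. There are at most $p$ of them. For $n=2$ this holds because $b_i$ has only $p$ new covers. For $n\ge3$ it holds because the factor of $[b_i,b_i^+]$ containing $e$ has order $p$. Thus $|T_i|\ge p^{n-2}$.

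Comparing with the number of new covers of $e$, we get equality for every $i$. So each of these lines has $p+1\ge3$ points, and all new covers of $b$ lie in the factor of $[b,b^+]$ containing $e$. That factor has order $p$ and $1+p+\dots+p^{n-1}$ atoms, so its triple is $(n,p,w)$. The other factors are unchanged.
\end{proof}

The next proof follows Hopkins' computation of the rank generating function of a lattice isomorphic to all its principal filters; see \cite{Hopkins}.

\begin{lem}\label{lem:F}
For every $a\in L$,
\[
\frac1{F_{L_a}(q)}=\sum_{b\ge a}\mu(a,b)q^{\rho(a,b)}=\prod_{(n,p,w)}(q^w;p)_n,
\]
where the product is over the type. In particular, $F_{L_a}=F_L$.
\end{lem}
\begin{proof}
For $b>a$ we have $\mu(a,b)=0$ unless $b$ is a join of covers of $a$. So the terms of the sum with exponent at most $N$ come from $[a,a^+]$, and the second equality follows. By Lemma~\ref{lem:type} the product is a series $\chi$ independent of $a$. The definition of $\mu$ gives $\sum_{b\ge a}\mu(a,b)q^{\rho(a,b)}F_{L_b}(q)=1$. Now apply Lemma~\ref{lem:unique} to $D_a=F_{L_a}-1/\chi$.
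\end{proof}

\begin{lem}\label{lem:sym}
For all $u\le v$ in $L$, the polynomial $S_{(v,u)}(x_1,x_2)$ is symmetric.
\end{lem}
\begin{proof}
Since $L_u$ is a regular modular lattice, we may assume that $u=\zero$. Write $F=F_L$. By M\"obius inversion and Lemma~\ref{lem:F}, for every $d\in L$,
\[
\sum_{a\wedge b=d}x^{\rho(d,a)}y^{\rho(d,b)}=\sum_{e\ge d}\mu(d,e)(xy)^{\rho(d,e)}F(x)F(y)=\frac{F(x)F(y)}{F(xy)}.
\]
We sum first over $v\ge a\vee b$, and then use (R1) and group the pairs $a,b$ by their meet:
\[
\sum_{v}\sum_{a,b\le v}x^{\rho(a)}y^{\rho(b)}t^{\rho(v)}
=F(t)\sum_{a,b}x^{\rho(a)}y^{\rho(b)}t^{\rho(a\vee b)}
=\frac{F(t)F(xyt)F(xt)F(yt)}{F(xyt^2)}.
\]
With $x=x_1/x_2$, $y=y_1/y_2$ and $t=x_2y_2$ this becomes
\[
\sum_vS_{(v,\zero)}(x_1,x_2)S_{(v,\zero)}(y_1,y_2)=\frac{\prod_{i,j=1}^2F(x_iy_j)}{F(x_1x_2y_1y_2)}.
\]
Apply Lemma~\ref{lem:squares} to each homogeneous component.
\end{proof}

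For graded $L$, Lemma~\ref{lem:sym} says that $L$ is locally rank-symmetric in the sense of \cite{StanleyFlag}.

\section{$P$-partition generating functions for regular modular lattices}\label{sec:forward}

In this section we prove the implication (c)$\Rightarrow$(b) of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:forward}
If $L$ is a regular modular lattice and $P$ is $d$-complete, then
\[
\GF_z(P;L)=\prod_{x\in P}F_L(z[H(x)]).
\]
\end{thm}
\begin{proof}
Both sides are multiplicative over connected components, so we assume that $P$ is connected and use the notation of Theorem~\ref{thm:color}. Let $P_k$ be the filter $\{p_k,\dots,p_N\}$, colored by $\kappa$, and let $Z_k=\GF_z(P_k;L)$. Thus $Z_{N+1}=1$. We will prove that
\begin{equation}\label{eq:step}
Z_k=F_L(z_i)\cdot s_iZ_{k+1},\qquad i=\kappa(p_k).
\end{equation}
Here $s_i$ is an automorphism of the group of monomials, and it is applied term by term. The theorem follows from \eqref{eq:step} by iteration and Theorem~\ref{thm:color}(3).

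The elements of color $i$ in $P_k$ form a chain $p_k=x_1<x_2<\dots<x_m$. Among the elements with color adjacent to $i$, let $Y_j$ consist of those between $x_j$ and $x_{j+1}$ for $j<m$, and let $Y_m$ consist of those above $x_m$. Since $x_1$ is minimal in $P_k$, these sets contain all elements of $P_k$ with color adjacent to $i$. Theorem~\ref{thm:color}(2) gives $|Y_j|=2$ for $j<m$ and $|Y_m|\le1$.

Fix an order-reversing map $\tau$ from $P_k\setminus\{x_1,\dots,x_m\}$ to $L$, and let $z^\tau$ be its monomial. Put
\[
u_j=\bigvee_{y\in Y_j}\tau(y)\quad(1\le j\le m),\qquad v_j=\bigwedge_{y\in Y_{j-1}}\tau(y)\quad(2\le j\le m),
\]
where an empty join is $\zero$. Every element of $Y_{j-1}$ is below every element of $Y_j$, so $u_j\le v_j$. By (R1),
\begin{equation}\label{eq:E}
E:=\sum_{j=1}^m\sum_{y\in Y_j}\rho(\tau(y))=\rho(u_1)+\sum_{j=2}^m\bigl(\rho(u_j)+\rho(v_j)\bigr).
\end{equation}

In $P_k$ the elements covering $x_j$ lie in $Y_j$, and those covered by $x_j$ lie in $Y_{j-1}$. So the extensions $\sigma$ of $\tau$ to $P_k$ are given by independent choices of $\sigma(x_1)\ge u_1$ and of $\sigma(x_j)\in[u_j,v_j]$ for $j\ge2$. For $P_{k+1}$ the first choice is omitted. Let $R_j(t)=\sum_{u_j\le a\le v_j}t^{\rho(a)}$. By Lemma~\ref{lem:F}, the contribution of $\tau$ to $Z_k$ is
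\[
z^\tau z_i^{\rho(u_1)}F_L(z_i)\prod_{j=2}^mR_j(z_i).
\]
Its contribution to $s_iZ_{k+1}$ is $z^\tau z_i^E\prod_{j=2}^mR_j(z_i^{-1})$. Lemma~\ref{lem:sym} gives $R_j(t)=t^{\rho(u_j)+\rho(v_j)}R_j(t^{-1})$. By \eqref{eq:E}, the first contribution is therefore $F_L(z_i)$ times the second. Summing over $\tau$ proves \eqref{eq:step}.
\end{proof}

\begin{remark}
Let $L(n,p)$ be the lattice of finite index submodules of $O^n$, ordered by reverse inclusion and weighted by colength, where $O$ is a discrete valuation ring whose residue field has $p$ elements. Theorem~\ref{thm:forward} gives
\[
\GF_z(P;L(n,p))=\prod_{x\in P}\frac1{(z[H(x)];p)_n}.
\]
These lattices also show that the skew formula of \cite{NO} has no analog that depends only on $F_L$. The lattices $L(3,2)\times\NN$ and $L(2,2)\times L(2,4)$ have the same series $F_L$. Let $e_k$ be the sum, over the elements $c$ of rank $k$, of the square of the number of maximal chains in $[\zero,c]$. Then $e_3$ is a coefficient of the colored generating function of the skew shape $(3,3,3)/(2,2)$. Counting submodules by cotype, one finds that $(e_1,e_2,e_3)$ equals $(7,91,1603)$, $(3,15,87)$ and $(5,45,485)$ for $L(3,2)$, $L(2,2)$ and $L(2,4)$. For a product of two lattices, $e_3=e_3'+9e_2'e_1''+9e_1'e_2''+e_3''$. This gives $2486$ for the first product and $2462$ for the second.
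\end{remark}

\section{Hook length property to local identities}\label{sec:local}

In this section and the next, $L$ is a weighted poset satisfying (a) of Theorem~\ref{thm:main}, and $F=F_L$. We first show that (a) passes to principal filters.

\begin{lem}\label{lem:filters}
The poset $L$ has a minimum $\zero$ of weight $0$, and $\rho$ is strictly increasing. For every $a\in L$ we have $F_{L_a}=F$, and $L_a$ satisfies \textup{(a)}.
\end{lem}
\begin{proof}
Let $P$ be $d$-complete with $p\ge1$ elements, and let $H=\prod_{x\in P}F(q^{h(x)})$. Put $X_a=H^{-1}\sum_\sigma q^{|\sigma|}$, summed over the order-reversing maps $\sigma:P\to L$ with all values at least $a$. We claim that $X_a=q^{p\rho(a)}$.

Apply (a) to the poset obtained by adding a maximum to $k\ge0$ disjoint copies of $P$, and divide by $H^k$. The result is
\begin{equation}\label{eq:moments}
\sum_aq^{\rho(a)}X_a^k=F(q^{kp+1})=\sum_aq^{\rho(a)}\bigl(q^{p\rho(a)}\bigr)^k.
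\end{equation}
Let $w_0<w_1<\cdots$ be the values of $\rho$, and let $f_m(X)=\prod_{j<m}(1-q^{-pw_j}X)$. By linearity,
\[
\sum_aq^{\rho(a)}f_m(X_a)^2=\sum_aq^{\rho(a)}f_m(q^{p\rho(a)})^2.
\]
The right side has least exponent $w_m$, where we put $w_m=\infty$ if $\rho$ has exactly $m$ values. The lowest terms on the left cannot cancel, so
\begin{equation}\label{eq:valbound}
\rho(a)+2\val f_m(X_a)\ge w_m\qquad\text{for all }a\text{ and }m.
\end{equation}

We have $\val(1-q^{-pw_j}X_a)\le0$ except possibly for one $j$. If $X_a$ were different from all $q^{pw_j}$, then $\val f_m(X_a)$ would be bounded above independently of $m$, contrary to \eqref{eq:valbound}. So $X_a=q^{pw_m}$ for some $m$. For this $m$ we have $\val f_m(X_a)=0$, and \eqref{eq:valbound} gives $w_m\le\rho(a)$. Hence $X_a-q^{p\rho(a)}$ is zero or has a positive lowest coefficient. The case $k=1$ of \eqref{eq:moments} now proves the claim.

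For a one-element poset $P$ the claim reads $\sum_{b\ge a}q^{\rho(b)}=q^{\rho(a)}F(q)$. If $\rho(a)=w_0$, the least exponents give $w_0=0$, and then the identity shows that $a$ is the minimum of $L$. So $F$ has constant term $1$. The identity for general $a$ shows that $\rho$ is strictly increasing and that $F_{L_a}=F$. The claim for general $P$ says that $L_a$ satisfies (a).
\end{proof}

From now on we assume that $L$ has more than one element. Let $\varepsilon$ be the least positive weight, and let $r$ be the number of elements of that weight. By Lemma~\ref{lem:filters}, every $\rho(a,b)$ is a value of $\rho$. In particular, $\rho(a,b)\ge\varepsilon$ for $a<b$.

Let $M$ be the additive monoid generated by the values of $\rho$. It has finitely many elements below any bound, and it contains all exponents of the series in the rest of this section.

\begin{lem}\label{lem:subst}
Let $G$ be a series with exponents in $M$.
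\begin{enumerate}
\item If $G(q,q^m)=0$ for all large integers $m$, then $G(q,t)=0$.
\item If $G(q,q^{m_1},\dots,q^{m_n})=0$ for all integers $m_1>\dots>m_n>0$, then $G(q,t_1,\dots,t_n)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), suppose that $t^\lambda$ is the lowest power of $t$ with a nonzero coefficient $G_\lambda(q)$, and let $\lambda'$ be the next element of $M$. If $m(\lambda'-\lambda)>\val G_\lambda$, then the lowest term of $q^{m\lambda}G_\lambda$ survives in $G(q,q^m)$. For (2), fix $m_2,\dots,m_n$, apply (1) to $t_1$, and use induction on $n$.
\end{proof}

\begin{lem}\label{lem:peel}
Let $Q$ be a poset with $p$ elements. If $\GF_q(Q^+;L_a)=G$ for all $a$, then $\GF_q(Q;L_a)=G/F(q^{p+1})$ for all $a$.
\end{lem}
\begin{proof}
Fixing the value at the maximum gives $G=\sum_{b\ge a}q^{(p+1)\rho(a,b)}\GF_q(Q;L_b)$. Apply Lemma~\ref{lem:unique} to $D_a=\GF_q(Q;L_a)-G/F(q^{p+1})$.
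\end{proof}

Let $\alpha=(\alpha_1>\dots>\alpha_k\ge0)$, and consider the shifted shape whose $i$th row consists of the cells $(i,i),\dots,(i,i+\alpha_i)$. For a multichain $C=(c_1\ge\dots\ge c_k)$ let $\psi_\alpha(C)=\sum_\sigma q^{|\sigma|-|C|}$. The sum is over the order-reversing maps from this shifted shape to $L$ with $\sigma(i,i)=c_{k+1-i}$. Cutting a shape along its diagonal gives
\begin{equation}\label{eq:cut}
\GF_q((\alpha|\beta);L)=\sum_Cq^{|C|}\psi_\alpha(C)\psi_\beta(C).
\end{equation}
We write $q^\alpha=(q^{\alpha_1},\dots,q^{\alpha_k})$. For $L=\NN$ the next lemma is a case of the formula of Kim and Stanton \cite[Theorem 8.7]{KS} on which \cite{KimYoo} is based. Here we argue in the opposite direction and deduce it from the hook length formula.

\begin{lem}\label{lem:psi}
If $k\le2$, or if $k=3$ and $\alpha_3=0$, then $\psi_\alpha(C)=A_\alpha S_C(q^\alpha)$.
\end{lem}
\begin{proof}
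For $k=1$ this is (a) for a chain, with values in $L_{c_1}$.

Suppose that $\alpha_k=0$, and let $\alpha'=(\alpha_1-1,\dots,\alpha_{k-1}-1)$. Fixing the second diagonal gives $\psi_\alpha(C)=\sum_{D\prec C}q^{|D|}\psi_{\alpha'}(D)$. Since $A_\alpha=A_{\alpha'}$ and $S_D$ is homogeneous of degree $|D|$, the formula for $\alpha'$ implies the formula for $\alpha$. This settles the case $k=2$, $\alpha_2=0$, and it reduces the case $k=3$ to $k=2$.

Let $k=2$. Replacing $L$ by $L_{c_2}$ divides both sides by $q^{|\alpha|\rho(c_2)}$, so we may assume that $C=(c,\zero)$. Put $\varphi_\alpha(c)=\psi_\alpha(c,\zero)/A_\alpha$. Let $Q$ be the bird $B_m(\alpha|\beta)$ without its $m+1$ largest elements. Fixing the value $c$ at the cell $(2,2)$ gives
\[
\GF_q(Q;L)=A_\alpha A_\beta\prod_{j=1}^mF(q^j)\sum_cq^{(m+1)\rho(c)}\varphi_\alpha(c)\varphi_\beta(c).
\]
By Lemma~\ref{lem:filters} and $m+1$ applications of Lemma~\ref{lem:peel}, the same series equals \eqref{eq:birdhooks} divided by $\prod_{j=0}^mF(q^{N+m+j})$. Hence
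\[
\sum_ct^{\rho(c)}\varphi_\alpha(c)\varphi_\beta(c)=\frac{\prod_{i,j=1}^2F(tq^{\alpha_i+\beta_j})}{F(t^2q^{|\alpha|+|\beta|})}
\]
for $t=q^{m+1}$ and all $m\ge0$. By Lemma~\ref{lem:subst} this holds for an indeterminate $t$. Taking the coefficient of $t^n$, we obtain
\[
\sum_{\rho(c)=n}\varphi_\alpha(c)\varphi_\beta(c)=K_n(q^\alpha;q^\beta),
\]
where the polynomial $K_n(x_1,x_2;y_1,y_2)$ does not depend on $\alpha,\beta$ and is homogeneous of degree $n$ in each pair of variables. Let $\gamma=(\alpha_1-\alpha_2,0)$. Expanding the square and using homogeneity, we get
\[
\sum_{\rho(c)=n}\bigl(\varphi_\alpha(c)-q^{n\alpha_2}\varphi_\gamma(c)\bigr)^2=0.
\]
The lemma is known for $\gamma$, so $\varphi_\alpha(c)=q^{\rho(c)\alpha_2}S_C(q^\gamma)=S_C(q^\alpha)$.
\end{proof}

\begin{lem}\label{lem:schur}
For every multichain $C=(c_1\ge c_2\ge c_3)$ the polynomial $S_C(x_1,x_2,x_3)$ is symmetric. For every $c\in L$,
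\begin{equation}\label{eq:pieri}
\sum_{d_2\le c\le d_1}S_{(d_1,d_2)}(x_1,x_2)=F(x_1)F(x_2)S_{(c,\zero)}(x_1,x_2).
\end{equation}
\end{lem}
\begin{proof}
By (a), \eqref{eq:shapehooks}, \eqref{eq:cut} and Lemma~\ref{lem:psi}, the identity
\[
\sum_Cq^{|C|}S_C(x_1,x_2,x_3)S_C(y_1,y_2,y_3)=\prod_{i,j=1}^3F(qx_iy_j)
\]
holds at $x=q^\alpha$, $y=q^\beta$ whenever $\alpha_3=\beta_3=0$. By Lemma~\ref{lem:subst} it holds for $x_3=y_3=1$ with the other variables arbitrary. On both sides the coefficient of $q^n$ is homogeneous of degree $n$ in $x$ and in $y$, so the identity holds in general. Lemma~\ref{lem:squares} now gives the symmetry.

For $m\ge1$, fixing the second diagonal gives
\[
\psi_{(m+1,1)}(c,\zero)=\sum_{d_2\le c\le d_1}q^{\rho(d_1)+\rho(d_2)}\psi_{(m,0)}(d_1,d_2).
\]
Moreover $A_{(m+1,1)}=F(q^{m+1})F(q)A_{(m,0)}$. By Lemma~\ref{lem:psi}, equation \eqref{eq:pieri} holds at $(x_1,x_2)=(q^{m+1},q)$. Lemma~\ref{lem:subst} completes the proof.
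\end{proof}

We write $a\to b$, and call this a \emph{step}, if $a\le b$ and $\rho(a,b)=\varepsilon$. For $u\le v$ let
\[
\nu(u,v)=\#\{a:u\to a\le v\}.
\]
The following theorem contains the local identities used in the next section.

\begin{thm}\label{thm:local}
We have $\nu(u,v)=\#\{y:u\le y\to v\}$. For $u\le c\le v$,
\begin{align}
\sum_{g:\,c\to g\le v}\bigl(\nu(u,g)-\nu(u,c)\bigr)&=\nu(u,v)-\nu(u,c),\label{eq:up}\\
\sum_{x:\,u\le x\to c}\bigl(\nu(x,v)-\nu(c,v)\bigr)&=\nu(u,v)-\nu(c,v),\label{eq:down}\\
\sum_{g:\,c\to g}\bigl(\nu(u,g)-\nu(u,c)\bigr)&=r-\nu(u,c).\label{eq:all}
\end{align}
\end{thm}
\begin{proof}
We pass to $L_u$ and assume that $u=\zero$. By definition,
\[
S_{(v,c,u)}=\sum x_1^{\rho(a)}x_2^{\rho(d_1)+\rho(d_2)-\rho(a)}x_3^{\rho(v)+\rho(c)-\rho(d_1)-\rho(d_2)},
\]
summed over $d_2\le c\le d_1\le v$ and $d_2\le a\le d_1$. For $c=u$, comparing the coefficients of $x_1^\varepsilon x_2^{\rho(v)-\varepsilon}$ and $x_1^{\rho(v)-\varepsilon}x_2^\varepsilon$ gives the first statement.

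For general $c$, consider the coefficient of $x_1^\varepsilon x_2^{\rho(c)}x_3^{\rho(v)-\varepsilon}$. Here $u\to a$ and $\rho(c,d_1)+\rho(d_2)=\varepsilon$. So either $d_2=u$ and $c\to d_1$, or $d_2=a$ and $d_1=c$. The coefficient is
\begin{equation}\label{eq:coef}
\sum_{g:\,c\to g\le v}\nu(u,g)+\nu(u,c).
\end{equation}
In the coefficient of $x_1^\varepsilon x_2^{\rho(v)-\varepsilon}x_3^{\rho(c)}$, either $d_2=u$ and $d_1=v$, or $d_2=a$ and $d_1\to v$. This coefficient is $\nu(u,v)+\nu(u,c)\nu(c,v)$. The two coefficients are equal by Lemma~\ref{lem:schur}, which is \eqref{eq:up}.

Now reverse the order of $[u,v]$ and replace $\rho$ by $\rho(v)-\rho$. Each exponent $e$ in $S_{(v,c,u)}$ becomes $\rho(v)-e$, so the polynomial stays symmetric. The same computation then gives \eqref{eq:down}.

Finally, take the coefficient of $x_1^\varepsilon x_2^{\rho(c)}$ in \eqref{eq:pieri}. On the left it is \eqref{eq:coef} without the condition $g\le v$. On the right it is $r+r\nu(u,c)$. This proves \eqref{eq:all}.
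\end{proof}

\section{Local identities to modular lattices}\label{sec:lattice}

We keep the assumptions of Section~\ref{sec:local}. Suppose that $u\to a\le v$. For $b\ne a$ with $u\to b\le v$, let $m_v(a,b)$ be the number of $e\le v$ with $a\to e$ and $b\to e$. Equation \eqref{eq:up} for the triple $(u,a,v)$ reads
\begin{equation}\label{eq:average}
\sum_{b}m_v(a,b)=\sum_{e:\,a\to e\le v}(\nu(u,e)-1)=\nu(u,v)-1.
\end{equation}
So the numbers $m_v(a,b)$ have average $1$, and we must show that they are all equal to $1$. As in the local characterizations of lattices by Farley and Schmidt \cite{FS}, intervals of three steps are the essential case. Identity \eqref{eq:average} alone does not distinguish a projective plane from another regular bipartite graph of the same size and degree. We therefore look at the interval from a suitable element above it.

\begin{lem}\label{lem:three}
Let $\rho(u,v)=3\varepsilon$. If $a\ne b$, $u\to a\le v$ and $u\to b\le v$, then $m_v(a,b)=1$.
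\end{lem}
\begin{proof}
By \eqref{eq:average} it suffices to exclude $m_v(a,b)=0$, so suppose that this holds. Since $\nu(u,v)\ge2$, equation \eqref{eq:average} shows that $\nu(a,v)\ge1$ and that there is an $x$ with $b\to x\to v$. This $x$ is not above $a$. Counting steps into $v$, we get $\nu(a,v)<\nu(u,v)$.

Compare \eqref{eq:all} for the pairs $(u,v)$ and $(a,v)$. It follows that there is a step $v\to g$ with
\[
\nu(u,g)-\nu(u,v)<\nu(a,g)-\nu(a,v).
\]
The right side is the size of the set $Z=\{z:a\to z\le g,\ z\not\le v\}$. By \eqref{eq:average}, the left side is $\sum_{z\in Z}(\nu(u,z)-1)$. Hence $\nu(u,z)=1$ for some $z\in Z$. Since $\nu(a,g)\ge2$, equation \eqref{eq:up} for $(a,z,g)$ gives an element $y$ with $z\to y\le g$. By the weights, $y\to g$.

We now apply \eqref{eq:down} repeatedly.
\begin{enumerate}
\item For $(u,z,y)$ the sum has the single term $x=a$, so $\nu(a,y)=\nu(u,y)$. Thus every $x$ with $u\le x\to y$ is above $a$.
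\item By (1), the sums for $(u,y,g)$ and $(a,y,g)$ coincide. Hence $\nu(u,g)=\nu(a,g)$.
\item By (2), the sums for $(u,v,g)$ and $(a,v,g)$ have the same value. Their terms $\nu(x,g)-1$ are nonnegative. So $\nu(x,g)=1$ whenever $u\le x\to v$ and $x\not\ge a$.
\item Since $m_v(a,b)=0$, statement (3) applies to all $x$ with $b\le x\to v$. The sum for $(b,v,g)$ therefore vanishes, and $\nu(b,g)=1$.
\end{enumerate}
By (4) there is only one $x$ with $b\to x\le v$. Equation \eqref{eq:average} for $b$ gives $\nu(u,x)=\nu(u,v)$, so $x\ge a$. This contradicts $m_v(a,b)=0$.
\end{proof}

\begin{lem}\label{lem:diamond}
Let $a\ne b$ be elements of an interval $[u,v]$.
\begin{enumerate}
\item If $u\to a$ and $u\to b$, then exactly one $e\in[u,v]$ satisfies $a\to e$ and $b\to e$.
\item If $a\to v$ and $b\to v$, then exactly one $e\in[u,v]$ satisfies $e\to a$ and $e\to b$.
\end{enumerate}
\end{lem}
\begin{proof}
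By Lemma~\ref{lem:three}, in an interval of weight $3\varepsilon$ the steps between the levels $\varepsilon$ and $2\varepsilon$ form a graph without $4$-cycles.

We prove (1) by induction on the size of $[u,v]$. By \eqref{eq:average} it suffices to show that there is at most one $e$. Suppose that $e\ne e'$ both qualify. The induction hypothesis for $[a,v]$ gives an $f$ with $e\to f$ and $e'\to f$. Then $a,e,b,e'$ is a $4$-cycle in $[u,f]$, and $\rho(u,f)=3\varepsilon$, a contradiction. The proof of (2) is the same with the order reversed and with \eqref{eq:down} in place of \eqref{eq:up}.
\end{proof}

\begin{lem}\label{lem:join}
\leavevmode
\begin{enumerate}
\item If $u\to a$, $u\le c$ and $a\not\le c$, then $a\vee c$ exists and $c\to a\vee c$.
\item If $y\to v$, $c\le v$ and $c\not\le y$, then $y\wedge c$ exists and $y\wedge c\to c$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Call $g$ \emph{good for $a$} if $c\to g$ and $a\le g$. We first show that below any upper bound $v$ of $a$ and $c$ there is exactly one good element. Suppose that there are two, $g$ and $g'$. By Lemma~\ref{lem:diamond}(1) in $[c,v]$, there is an $e$ with $g\to e$ and $g'\to e$. By Lemma~\ref{lem:diamond}(2) in $[a,e]$, there is a $c'\ge a$ with $c'\to g$ and $c'\to g'$. Uniqueness in $[u,e]$ gives $c'=c$, contrary to $a\not\le c$. So there is at most one.

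Now fix $u,c,v$ and let $a$ vary. The right side of \eqref{eq:up} counts the elements $a$ with $u\to a\le v$ and $a\not\le c$. The left side counts the pairs of such an $a$ and a good $g\le v$. Hence each $a$ has exactly one.

Next choose $v\ge c$ with $\nu(u,v)$ as large as possible. Equation \eqref{eq:all} for $(u,v)$ gives $\nu(u,v)=r$. So $v$ lies above every $a$ with $u\to a$, and each such $a\not\le c$ has a good element. By \eqref{eq:all} for $(u,c)$, it has exactly one in all of $L$. This element lies below every upper bound of $a$ and $c$, so it is their join.

(2) Reverse the order in the first two paragraphs. They show that above any lower bound of $y$ and $c$ there is exactly one $x$ with $x\to c$ and $x\le y$. The element obtained from the lower bound $\zero$ is therefore the meet.
\end{proof}

\begin{lem}\label{lem:split}
There is a weight-preserving isomorphism $L\cong K\times L'$, where $K$ is a regular modular lattice all of whose covers have weight $\varepsilon$, and $L'$ is a weighted poset all of whose positive weights exceed $\varepsilon$.
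\end{lem}
\begin{proof}
Write $a\leadsto b$ if $b$ is reached from $a$ by zero or more steps. Applying Lemma~\ref{lem:join} one step at a time gives two facts.
\begin{enumerate}
\item[(i)] If $u\leadsto a$ and $u\le c$, then $a\vee c$ exists and $c\leadsto a\vee c$.
\item[(ii)] If $y\leadsto v$ and $c\le v$, then $y\wedge c$ exists and $y\wedge c\leadsto c$.
\end{enumerate}
Let $K=\{a:\zero\leadsto a\}$ and $L'=\{c:\nu(\zero,c)=0\}$. By (i), $K$ is closed under joins, and its covering relations are the steps. By (ii), it is an order ideal. Having a minimum and finite intervals, it is a lattice. By Lemma~\ref{lem:join} it is upper and lower semimodular, hence modular, with rank function $\rho/\varepsilon$. Each of its elements has $r$ covers by Lemma~\ref{lem:filters}. So $K$ is a regular modular lattice. We show that the order-preserving map $(a,c)\mapsto a\vee c$ is the required isomorphism.

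First we claim that
\begin{equation}\label{eq:split}
\rho(a\vee c)=\rho(a)+\rho(c),\qquad\nu(a,a\vee c)=0\qquad(a\in K,\ c\in L').
\end{equation}
This is clear for $a=\zero$. Suppose that it holds for $a$, and let $a\to a'$. Then $a'\not\le a\vee c$, so $a\vee c\to a'\vee c$ by Lemma~\ref{lem:join}. In \eqref{eq:down} for $(a,a\vee c,a'\vee c)$ the sum is empty, so $\nu(a,a'\vee c)=1$. Thus $a\vee c$ is the only $y$ with $a\le y\to a'\vee c$. It is not above $a'$, so $\nu(a',a'\vee c)=0$. This proves \eqref{eq:split}.

Suppose that $a_1\vee c_1\le a\vee c$, where $a,a_1\in K$ and $c,c_1\in L'$. By (i) we have $a\leadsto a_1\vee a\le a\vee c$, so \eqref{eq:split} forces $a_1\le a$. Since $c\leadsto a\vee c$, fact (ii) gives $c\wedge c_1\leadsto c_1$. No step ends at $c_1$, because $\nu(\zero,c_1)=0$. Hence $c_1\le c$, and the map is an order embedding.

For surjectivity, note that every element of $L$ is reached by steps from an element at which no step ends, that is, from an element of $L'$. So it suffices to show that the image is closed under steps. If $a\vee c\to g$, then $\nu(a,g)\ge1$, so there is an $a'$ with $a\to a'\le g$. Then $a'\vee c\le g$, and the two have the same weight by \eqref{eq:split}. Hence $g=a'\vee c$.
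\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:forward} gives (c)$\Rightarrow$(b), and setting all $z_i=q$ gives (b)$\Rightarrow$(a).

Assume (a). If $L$ has one element, then (c) holds by Lemma~\ref{lem:filters}. Otherwise write $L\cong K\times L'$ as in Lemma~\ref{lem:split}. The lattice $K$ satisfies (a) by Theorem~\ref{thm:forward}. By \eqref{eq:product} and $F_L=F_KF_{L'}$, so does $L'$. We can therefore repeat the splitting, and we obtain
\[
L\cong K_1\times\dots\times K_j\times L^{(j)}.
\]
Here $K_i$ is a regular modular lattice in which every element has $r_i$ covers, all of weight $\varepsilon_i$. The numbers $\varepsilon_1<\varepsilon_2<\cdots$ are values of $\rho$, and all positive weights of $L^{(j)}$ exceed $\varepsilon_j$.

Either some $L^{(j)}$ is a single point, or $\varepsilon_j\to\infty$. In both cases $L$ is the poset of sequences $(a_i)$ with $a_i\in K_i$ and $a_i=\zero$ for all but finitely many $i$. This poset satisfies (R1) coordinatewise. Each of its elements has $r_i$ covers of weight $\varepsilon_i$ for every $i$, and no other covers. So (R2) holds as well.
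\end{proof}

\end{document}
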